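\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}

\begin{document}
\title{Equation of State of a Rashba Spin-Orbit-Coupled Fermi Superfluid\\ at the Onset of a Nodal Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An in-plane Zeeman field can close the gap of a Rashba spin-orbit-coupled Fermi superfluid and create a nodal surface. We derive the equation of state near a continuous onset of this surface at arbitrary interaction strength, using the size of the surface as the small parameter. The quasi-particles form a one-component dipolar Fermi gas whose coupling is fixed by properties of the gapped phase. The first two singular terms of the pressure are obtained in closed form at any ratio of temperature to gap, and the third as a convergent integral at zero temperature. The second term contains a ratio $R$ that obeys $0<R<1$. Mean-field theory, and the T-matrix scheme that reduces to it at zero temperature, always give $R\geq1$. We deduce the critical behavior of the compressibility and show that it has a single minimum as a function of temperature in the critical region. We also derive a sum rule for the Fulde-Ferrell momentum that holds for a nodal surface of any size.
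\end{abstract}
\maketitle

\section{INTRODUCTION}

Spin-orbit (SO) coupling can be engineered in degenerate Fermi gases \cite{wang,cheuk}, and it changes the way a superfluid responds to a Zeeman field. With Rashba coupling, a field normal to the SO plane produces point nodes \cite{gong}. A field in the plane gives the pairs a finite momentum and eventually produces a nodal surface, also called a Bogoliubov Fermi surface \cite{zheng13,dong,liu15}.

Zheng, Pu, Zou, and Guo \cite{zheng14} studied the thermodynamics of this system numerically in a T-matrix scheme. They found that the compressibility rises sharply when the nodal surface appears and then becomes non-monotonic in temperature. Related work has treated the compressibility in an out-of-plane field \cite{seo,liang} and the free energy of SO-coupled superconductors \cite{wang26} in mean-field theory. Transition temperatures and the specific heat have been computed in pairing-fluctuation approximations \cite{anderson,okajima}. None of these methods has a small parameter near a Feshbach resonance, and at $T=0$ the scheme of Ref.~\cite{zheng14} coincides with mean-field theory. They therefore leave open which of the predicted features belong to the interacting gas.

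Here we answer this question near the onset of the nodal surface, where the quasi-particles are dilute however strongly the atoms interact. Several ingredients are known. The leading singularity at the birth of a Fermi pocket is that of Lifshitz \cite{lifshitz}, and short-range forces between dilute spinless fermions do not change it \cite{sss}. Son and Stephanov \cite{son} coupled dilute quasi-particles to a uniform superflow in a polarized gas without SO coupling. Parameswaran \emph{et al.} \cite{param} derived the dipolar backflow around one quasi-particle, and Shi and Nosov \cite{shi} studied the damping of the phase mode by a Bogoliubov Fermi surface. Our main result is the equation of state beyond the Lifshitz term, which to our knowledge has not been obtained before. It is governed by the backflow interaction, and its first correction violates an inequality that mean-field theory always obeys.

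Section~\ref{model} specifies the model and our assumptions. Section~\ref{zero} gives the sum rule for the pairing momentum and the parameters of the gapped phase. The equation of state is derived in Sec.~\ref{eos} and applied to the compressibility in Sec.~\ref{comp}. Section~\ref{summary} collects the results and their limits. The Appendices contain the derivation of the sum rule and the power counting.

\section{Model}
\label{model}

With $\hbar=k_B=1$, the three-dimensional gas is described by
\begin{align}
\mathcal H={}&\int d{\bf r}\,\psi^\dag\Big[\frac{k^2}{2m}-\mu+\alpha(k_y\sigma_x-k_x\sigma_y)+\bm h\cdot\bm\sigma\Big]\psi\notag\\
&+U\int d{\bf r}\,\psi_\uparrow^\dag\psi_\downarrow^\dag\psi_\downarrow\psi_\uparrow ,
\end{align}
where $\bm k=-i\nabla$ and $\bm h=(h_x,0,h_z)$ with $h_x>0$. The scattering length is arbitrary. We write $n$ for the density, $M_x=\langle\psi^\dag\sigma_x\psi\rangle$ for the magnetization, and $\int_{\bm k}$ for $\int d^3k/(2\pi)^3$.

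For a condensate of pair momentum $\bm Q=2\bm A$, the substitution $\psi=e^{i\bm A\cdot\bf r}\phi$ makes the order parameter uniform. It gives the operator identity
\begin{equation}
\mathcal H(\mu,\bm h,\bm A)=\mathcal H\Big(\mu-\frac{A^2}{2m},\bm h+\alpha\bm A\times\hat z,0\Big)+\frac{\bm A\cdot\hat{\bm K}}{m},
\label{boost}
\end{equation}
where $\hat{\bm K}$ is the conserved momentum of $\phi$. All fermion momenta below refer to $\phi$. We denote the pressure at imposed $\bm A$ by $\Pi$. The equilibrium pressure $P$ is its maximum over $\bm A$.

We make two assumptions.

(i) The state is a single-plane-wave superfluid that breaks no further symmetry. Its Nambu self-energy is that of a Fermi liquid: it derives from the skeleton expansion and is finite and Hermitian at zero frequency.

(ii) The exact quasi-particle energy $E_{\bm k}$ reaches zero continuously at a single nondegenerate minimum $\bm k_0\neq0$. At that point the only other gapless excitation is the phonon, with positive stiffness and compressibility.

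The pocket at $\bm k_0$ and its particle-hole image at $-\bm k_0$ count as one. Assumption (ii) describes the generic continuous onset and is not needed for the sum rule. In Sec.~\ref{eos} we check that the minimum is unique in both the weak-coupling and the dilute limit. We do not prove that the onset is continuous for any given set of parameters.

The model is invariant under the orbital reflection $z\to-z$, and under complex conjugation combined with $y\to-y$. Hence $\bm A=A\hat y$ and $\bm k_0=k_0\hat y$, and the tensors introduced below are diagonal.

\section{Zero-temperature properties}
\label{zero}

Throughout the gapped, point-node, and nodal-surface phases, the pairing momentum at $T=0$ is
\begin{equation}
Q=-\frac2n\Big[m\alpha M_x+\int_{\bm k\in\mathcal V}k_y\Big].
\label{sumrule}
\end{equation}
Here $\mathcal V$ is the region filled by quasi-particles, bounded by the nodal surface of the interacting system. To see this, apply the Hellmann-Feynman theorem to Eq.~(\ref{boost}):
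\begin{equation}
-m\,\partial_A\Pi=nA+m\alpha M_x+K_y ,
\label{current}
\end{equation}
where $K_y$ is the momentum density. The left side vanishes in equilibrium. Appendix~\ref{appA} shows that $K_y=\int_{\bm k\in\mathcal V}k_y$ to all orders in $U$. The argument is that of Luttinger and Ward \cite{lw}, which Sachdev and Yang \cite{sy} applied to the spin polarization of paired states. SO coupling removes spin conservation, so we apply it to momentum. Without a nodal surface, Eq.~(\ref{sumrule}) reduces to $Q=-2m\alpha M_x/n$. A violation of this simpler relation therefore detects the nodal surface.

We next collect the parameters of the gapped phase, labeled by the subscript $g$. Near its minimum the dispersion is
\begin{equation}
E_{\bm k_0+\bm p}=E_0+\sum_i\frac{p_i^2}{2m_i}+O(p^3).
\end{equation}
At the equilibrium value $A_g(\mu,\bm h)=-m\alpha M_x/n$ we define
\begin{equation}
\delta=-E_0,\qquad j=\frac{\partial E_0}{\partial A_y},\qquad
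\rho_i=-\frac{\partial^2\Pi_g}{\partial A_i^2},
\label{defs}
\end{equation}
with derivatives at fixed $\mu$ and $\bm h$. Thus $-\delta$ is the gap, $j$ is the current carried by a quasi-particle of zero group velocity, and $\rho_i$ is the stiffness. These quantities continue smoothly to $\delta>0$ (Appendix~\ref{appB}).

Both $j$ and $\rho_i$ follow from equilibrium data. Let $\mathcal D=\alpha\partial_{h_x}-(A/m)\partial_\mu$. The gapped state has $\bm K=0$, and a quasi-particle adds momentum $\bm k$. Equation~(\ref{boost}) then gives
\begin{equation}
\partial_A\Pi_g=\mathcal D\Pi_g,\qquad \partial_AE_0=\mathcal DE_0+k_0/m .
\label{ward}
\end{equation}
The $A$ derivative of the first identity reads $\mathcal D\partial_A\Pi_g=n/m-\rho_y$. Differentiating the equilibrium condition $\partial_A\Pi_g=0$ shows that the same quantity equals $\rho_y\mathcal DA_g$. The chain rule gives $\mathcal D\delta=-\mathcal DE_0-j\mathcal DA_g$. Therefore
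\begin{equation}
\rho_y=\frac{n/m}{1+\mathcal DA_g},\qquad
j=\frac{k_0/m-\mathcal D\delta}{1+\mathcal DA_g}.
\label{inputs}
\end{equation}
For the $x$ direction $\mathcal D$ is replaced by $-\alpha\partial_{h_y}$, and rotational invariance about $z$ gives $\partial A_x/\partial h_y=-A_g/h_x$. Along $z$ the gas is Galilean invariant. Hence
\begin{equation}
\rho_x=\frac{n/m}{1+\alpha A_g/h_x},\qquad\rho_z=\frac nm .
\label{inputs2}
\end{equation}
Similar relations between stiffness and magnetic response are known for the mean-field Rashba gas \cite{he}, SO-coupled bosons \cite{zhang16}, and helical superconductors \cite{helical}. Here they show that the pressure and the single-particle spectrum of the gapped phase supply every input of the next section.

\section{Equation of State}
\label{eos}

Let $\epsilon=\max(|\delta|,T)$ be small on the energy scales of the gapped phase. We show that
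\begin{equation}
P=P_g+P_0(\delta,T)+\frac{R\,j^2}{2\rho_y}\,n_0(\delta,T)^2+O(\epsilon^{7/2}).
\label{main}
\end{equation}
Here $P_g(\mu,\bm h)$ is the smooth zero-temperature pressure of the gapped phase, and
\begin{equation}
P_0=-T\Big(\frac{\bar mT}{2\pi}\Big)^{3/2}{\rm Li}_{5/2}(-e^{\delta/T}),\quad n_0=\frac{\partial P_0}{\partial\delta}
\end{equation}
describe an ideal Fermi gas of mass $\bar m=(m_xm_ym_z)^{1/3}$. The two singular terms are of order $\epsilon^{5/2}$ and $\epsilon^3$. With $b_i=m_i\rho_i$, the coefficient is
\begin{equation}
R=1-L,\quad
L=\frac{b_y}{2}\int_0^\infty\!\frac{dt}{(1+b_yt)\sqrt{\prod_i(1+b_it)}}.
\label{R}
\end{equation}
The number $L$ is the depolarization factor of an ellipsoid with semi-axes $b_i^{-1/2}$. In particular
\begin{equation}
0<R<1
\label{bound}
\end{equation}
at every interaction strength, and $R=2/3$ when the $b_i$ are equal.

\subsection{Derivation}

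Write the condensate phase as $2(A_g+a)y+2\vartheta({\bf r})$, where $a$ is a uniform shift and $\nabla\vartheta$ has zero mean. Let $\gamma$ annihilate a quasi-particle near $\bm k_0$, and let $n_q=\langle\gamma^\dag\gamma\rangle$. By the definitions (\ref{defs}), the phase gradient contributes the energy density
\begin{equation}
\frac12\sum_i\rho_i(a\,\delta_{iy}+\partial_i\vartheta)^2+j\,(a+\partial_y\vartheta)\,\gamma^\dag\gamma .
\label{static}
\end{equation}
Gapped modes, including the amplitude of the order parameter, generate short-range forces. Their leading term $\gamma^\dag\gamma^\dag\gamma\gamma$ vanishes because $\gamma$ has only one component. Appendix~\ref{appB} shows that all other interactions, and retardation, contribute to the pressure only at order $\epsilon^4$, up to logarithms.

The uniform part of Eq.~(\ref{static}) is minimized by
\begin{equation}
a=-jn_q/\rho_y,
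\label{shift}
\end{equation}
which lowers the energy density by $j^2n_q^2/2\rho_y$. Eliminating $\vartheta$ gives, at momentum transfer $\bm q\neq0$, the dipolar interaction
\begin{equation}
V(\bm q)=-\frac{j^2q_y^2}{\sum_i\rho_iq_i^2}.
\label{V}
\end{equation}
It is bounded, while the density of states of the pocket is $O(\epsilon^{1/2})$. Perturbation theory in $V$ is therefore an expansion in $\epsilon^{1/2}$. The $\bm q=0$ part has already been counted, so at first order only the exchange energy remains:
\begin{equation}
e_{\rm ex}=-\frac12\int_{\bm p}\int_{\bm p'}V(\bm p-\bm p')f_{\bm p}f_{\bm p'},
\end{equation}
where $f_{\bm p}$ is the Fermi distribution.

Substitute $p_i=(m_i/\bar m)^{1/2}s_i$, which has unit Jacobian. At any temperature $f$ then depends only on $|\bm s|$, so $f_{\bm p}f_{\bm p'}$ is invariant under a joint rotation of $\bm s$ and $\bm s'$. Since $V$ depends only on the direction of $\bm s-\bm s'$, it may be replaced by its angular average. This gives
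\begin{equation}
e_{\rm ex}=\frac{Lj^2}{2\rho_y}n_q^2,\qquad
L=\int\frac{d\Omega_{\bm s}}{4\pi}\,\frac{b_ys_y^2}{\sum_ib_is_i^2}.
\label{ex}
\end{equation}
The integrand lies strictly between $0$ and $1$ almost everywhere, which proves Eq.~(\ref{bound}). To obtain Eq.~(\ref{R}), take the average with the isotropic weight $e^{-s^2}$ and write the denominator as $\int_0^\infty dt\,e^{-t\sum_ib_is_i^2}$.

The total interaction energy is $-(1-L)j^2n_q^2/2\rho_y$. At first order the pressure changes by minus this amount, evaluated at $n_q=n_0$. This is Eq.~(\ref{main}).

\subsection{Third order}

No new interaction constant enters at order $\epsilon^{7/2}$. By Appendix~\ref{appB}, the only contributions are band anharmonicity and second-order perturbation theory in $V$. At $T=0$, $P-P_g$ is thus the local maximum of $\delta n_q-e(n_q)$ near $n_q=n_0$, where
\begin{equation}
e(n_q)=e_0(n_q)-\frac{Rj^2}{2\rho_y}n_q^2-e_2+o(n_q^{7/3}).
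\end{equation}
Here $e_0$ is the energy of free fermions filling the exact band $E_{\bm k}-E_0$, and
\begin{align}
e_2={}&\frac D2\,{\rm Var}\,\Sigma_F+\frac14\int_{\bm p,\bm p',\bm q}
\frac{[V(\bm q)-V(\bm q+\bm p-\bm p')]^2}{\varepsilon_{\bm p+\bm q}+\varepsilon_{\bm p'-\bm q}-\varepsilon_{\bm p}-\varepsilon_{\bm p'}}\notag\\
&\times f_{\bm p}f_{\bm p'}(1-f_{\bm p+\bm q})(1-f_{\bm p'-\bm q}).
\label{e2}
\end{align}
In this expression $\varepsilon_{\bm p}=\sum_ip_i^2/2m_i$, $D$ is the density of states at the Fermi level, and $\Sigma_F(\bm p)=-\int_{\bm p'}V(\bm p-\bm p')f_{\bm p'}$. The variance is taken over the Fermi sphere in the variables $\bm s$. The two terms are the Fermi-surface deformation energy and the correlation energy, familiar from gases of permanent dipoles \cite{miyakawa,liuyin}. The bracket is $O(1/q)$ at large $q$, so the integral needs no cutoff. By rescaling, $e_2=C\bar m(j^2/\rho_y)^2n_q^{7/3}$, where $C>0$ depends only on $b_x/b_y$ and $b_z/b_y$.

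\subsection{Comparison with the T-matrix scheme}

At $T=0$ the scheme of Ref.~\cite{zheng14} is mean-field theory. Near the onset it maximizes $\Pi_g(\Delta,A)+P_0(-E_0(\Delta,A),0)$ over $A$ and the order parameter $\Delta$. Expand about the gapped solution and complete the square, first in $\Delta$ and then in $A$. The result has the form (\ref{main}), with
\begin{equation}
R_{\rm MF}=1+\frac{\rho_y}{j^2}\,g_\Delta\geq1,\qquad
g_\Delta=\frac{(\partial_\Delta E_0)^2}{|\partial_\Delta^2\Pi_g|}.
\label{mf}
\end{equation}
Here $j\neq0$ and $\rho_y$ are the mean-field values of Eq.~(\ref{defs}), with $\Delta$ allowed to adjust. Equations (\ref{bound}) and (\ref{mf}) are incompatible, and no renormalization of the input parameters can reconcile them.

The reason is that the static force mediated by the order parameter is $-g_\Delta+V(\bm q)$, and mean-field theory keeps only its direct term. The omitted exchange energy is $\frac12(g_\Delta+Lj^2/\rho_y)n_q^2$. Adding it turns Eq.~(\ref{mf}) into Eq.~(\ref{R}). The feedback of the quasi-particles on $|\Delta|$ thus cancels from the pressure at this order.

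Weak coupling provides an explicit example. For $h_z=0$ and $-m\alpha^2/2<\mu<0$ the Fermi surface is the torus $k_\perp=m\alpha+k_t\cos\theta$, $k_z=k_t\sin\theta$, with $k_t^2=2m\mu+m^2\alpha^2$. Its Fermi velocity is $v=k_t/m$, its density of states is $N_0=m^2\alpha/2\pi$, and $n=N_0mv^2/2$. With azimuth $\varphi$ and band energy $\xi$, the spectrum is
\begin{equation}
E=\sqrt{\xi^2+\Delta^2}+w,\quad w=(Av\cos\theta-h_x)\sin\varphi .
\end{equation}
The $A$-dependent part of $\Pi_g$ is $-N_0\langle w^2\rangle/2$, averaged with weight $k_\perp\,d\theta\,d\varphi$. It gives $A_g=h_x/\alpha$ and $\rho_y=n/2m$. The spectrum has a unique minimum, at $\theta=\pi$ and $\varphi=\pi/2$, where
\begin{equation}
k_0=m\alpha-k_t,\quad j=-v,\quad\delta=h_x(1+v/\alpha)-\Delta .
\end{equation}
These values satisfy both relations in Eq.~(\ref{inputs}), which is an independent check. At the onset the masses are $m_x=k_0^2/\Delta$, $m_y=\Delta/v^2$, and $m_z=mk_t/A_g$. Hence $L\to0$ and $R\to1$ as $\Delta\to0$. Mean-field theory has $g_\Delta=1/N_0$ and $R_{\rm MF}=5/4$.

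The expansion requires the pocket to be smaller than the inverse pair size. At weak coupling this restricts it to the narrow range $\epsilon\ll\Delta^3/E_F^2$, where $E_F$ is the Fermi energy. In the resonant regime of Ref.~\cite{zheng14}, $\Delta\sim E_F$ and this suppression is absent.

In the opposite, dilute limit the quasi-particle is a free atom in the band $k^2/2m-(\alpha^2k_\perp^2+2\alpha h_xk_y+h^2)^{1/2}$, with $\bm k$ now the laboratory momentum. At fixed $k_\perp$ this is lowest on the positive $k_y$ axis. Along that axis its slope is convex and negative at the origin. The minimum is therefore again unique and nondegenerate, for any $h_x>0$ and any $h_z$.

\section{Isothermal Compressibility}
\label{comp}

The compressibility follows from $n^2\kappa=\partial_\mu^2P$. With $\nu=\partial\delta/\partial\mu$ and $D=\partial n_0/\partial\delta$, Eq.~(\ref{main}) gives
\begin{equation}
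n^2\kappa=\partial_\mu^2P_g+\nu^2\Big[D+\frac{Rj^2}{\rho_y}\big(D^2+n_0\partial_\delta D\big)\Big]+O(\epsilon^{3/2}).
\label{kappa}
\end{equation}
Derivatives of the smooth coefficients fall into the remainder. We take the generic case $\nu\neq0$.

At $T=0$ and $\delta>0$ we have $D=\bar m^{3/2}\delta^{1/2}/\sqrt2\pi^2$ and $n_0\partial_\delta D=D^2/3$. Consider a field sweep at fixed density, as in Ref.~\cite{zheng14}. Let $\kappa_g$ and $\delta_n\propto h-h_c$ be the values continued from the gapped phase at that density. Since $n=\partial_\mu P_g+\nu n_0+\cdots$, the chemical potential shifts by $-\nu n_0/n^2\kappa_g$. Substituting $\delta=\delta_n-\nu^2n_0/n^2\kappa_g$ into Eq.~(\ref{kappa}) yields
\begin{equation}
\frac{\kappa}{\kappa_g}=1+X+\frac X3\,(4RY-X)+O(\delta_n^{3/2}),
\label{cusp}
\end{equation}
where
\begin{equation}
X=\frac{\nu^2D(\delta_n)}{n^2\kappa_g},\qquad Y=\frac{j^2D(\delta_n)}{\rho_y}.
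\end{equation}
The sharp rise reported in Ref.~\cite{zheng14} therefore survives at any coupling. It is always upward and begins as $(h-h_c)^{1/2}$. The term linear in $h-h_c$ is the first to expose the missing exchange energy.

The same two parameters control other observables. At fixed $\mu$, Eq.~(\ref{shift}) gives $Q$ a singular part $-2jn_0/\rho_y\propto\delta^{3/2}$. Two derivatives of $P_0$ with respect to $A$ show that the stiffness along $y$ falls by the fraction $Y$. For $T\ll\delta$ the Sommerfeld expansion of Eq.~(\ref{main}) gives the entropy density $s=(\pi^2/3)TD(1+RY/3)$. Hence
\begin{equation}
\lim_{T\to0}\frac{\pi^2T}{3}\,\frac{n^2\kappa-\partial_\mu^2P_g}{\nu^2s}=1+RY+O(\delta).
\label{wilson}
\end{equation}
This Wilson ratio exceeds unity by less than the fractional loss of stiffness. In mean-field theory it exceeds unity by at least that amount.

We now turn to the temperature dependence. To leading order, at fixed $\mu$ or fixed $n$, it is that of
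\begin{equation}
D(\delta,T)=\frac{\bar m^{3/2}}{\sqrt2\pi^2}\int_{-\infty}^\infty du\,W(u)\,(\delta+Tu)_+^{1/2}.
\end{equation}
Here $W(u)=1/[4\cosh^2(u/2)]$, and $y_+^r$ means $y^r$ for $y>0$ and zero otherwise. With $x=\delta/T$, the derivative $\partial_TD$ has the sign of
\begin{equation}
I(x)=\int_{-\infty}^\infty du\,uW(u)\,(x+u)_+^{-1/2}.
\end{equation}
For $\delta\leq0$ only $u>0$ contributes, so the singular part of $\kappa$ increases with $T$.

For $\delta>0$ it has exactly one minimum. Folding the integral onto $u=xt>0$ gives
\begin{equation}
\frac{I(x)}{x^{3/2}W(x)}=\int_0^\infty dt\,t\,B(t)\frac{W(xt)}{W(x)},
\label{fold}
\end{equation}
where $B(t)=(1+t)^{-1/2}-(1-t)_+^{-1/2}$ is negative for $t<1$ and positive for $t>1$. The logarithmic $x$ derivative of $W(xt)/W(x)$ is $\tanh(x/2)-t\tanh(xt/2)$, whose sign is opposite to that of $B$. The right side of Eq.~(\ref{fold}) thus decreases strictly with $x$. Since $I(0)>0$ and $I\simeq-\pi^2/6x^{3/2}$ at large $x$, $I$ has a single zero.

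That zero solves ${\rm Li}_{1/2}(-e^x)=2x\,{\rm Li}_{-1/2}(-e^x)$, so $x\simeq1.31$ and
\begin{equation}
T_{\min}\simeq0.76\,\delta,\qquad
\frac{\kappa(T_{\min})-\kappa_g}{\kappa(0)-\kappa_g}\simeq0.90 .
\end{equation}
These numbers are independent of the scattering length and the SO strength, with relative corrections of order $\delta^{1/2}$. A non-monotonic $\kappa(T)$, seen in Ref.~\cite{zheng14} for particular parameters, is thus a necessary consequence of the onset.

A purely out-of-plane field lies outside assumption (ii), since it creates point nodes. For that type of transition Yang and Zhou \cite{yang} found a $|h-h_c|^{7/2}$ singularity of the grand potential. It leaves $\kappa$ and its slope continuous, consistent with the smooth curve of Ref.~\cite{zheng14}.

\section{SUMMARY}
\label{summary}

We have obtained the equation of state of a Rashba Fermi superfluid near a continuous onset of its nodal surface, without expanding in the atomic interaction. Its first three singular terms are fixed by the pressure and the quasi-particle spectrum of the gapped phase. The leading term accounts for the rise of the compressibility and its minimum in temperature. The second term has $0<R<1$, whereas the zero-temperature T-matrix scheme gives $R\geq1$, and Eq.~(\ref{wilson}) turns this difference into a measurable test. The sum rule (\ref{sumrule}) also holds far from the onset.

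The derivation is a controlled low-energy expansion under assumptions (i) and (ii). It does not exclude a first-order transition that preempts the onset. It also does not determine $T_c$ or the numerical values of the gapped-phase parameters at resonance. If several pockets open together, scattering between them adds new constants at order $\epsilon^3$. The derivation of Eq.~(\ref{main}) uses the Rashba form only through its symmetries, so the result applies to other SO couplings that produce a single pocket with the same symmetry.

\appendix

\section{Momentum Sum Rule}
\label{appA}

Let $\mathcal G(i\omega,\bm k)$ be the exact $4\times4$ Green's function of $(\phi_{\bm k\uparrow},\phi_{\bm k\downarrow},\phi^\dag_{-\bm k\uparrow},\phi^\dag_{-\bm k\downarrow})^T$. Write $\mathcal G^{-1}=i\omega-H_{\bm k}-\Sigma$, where $H_{\bm k}$ is the single-particle part. The symmetric frequency integral of ${\rm Tr}\,\mathcal G$ equals $n_{\bm k}-n_{-\bm k}$, so
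\begin{equation}
K_y=\frac12\int_{\bm k}k_y\int\frac{d\omega}{2\pi}\Big[\partial_{i\omega}\ln\det\mathcal G^{-1}+{\rm Tr}\,\mathcal G\,\partial_{i\omega}\Sigma\Big].
\label{K}
\end{equation}

The self-energy is the variational derivative of the sum $\Phi[\mathcal G]$ of skeleton diagrams \cite{lw}. Consider the replacement
\begin{equation}
\mathcal G(i\omega,\bm k)\to\mathcal G(i\omega+i\eta k_y,\bm k).
\end{equation}
The shift is odd in $\bm k$, so it respects the particle-hole relation between $(\omega,\bm k)$ and $(-\omega,-\bm k)$ and applies to anomalous lines too. Momentum is conserved at every vertex, and the vertex does not depend on frequency. The shift can therefore be absorbed in the loop frequencies, and $\Phi$ is unchanged. At first order in $\eta$,
\begin{equation}
\int_{\bm k}k_y\int d\omega\,{\rm Tr}\,\Sigma\,\partial_\omega\mathcal G=0 .
\end{equation}
Because $\Sigma\mathcal G\to0$ at large $|\omega|$, an integration by parts shows that the second term of Eq.~(\ref{K}) vanishes.

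For $\omega>0$ the spectral representation places all four eigenvalues of $\mathcal G^{-1}$ in the upper half plane. Each argument runs from $0$ or $\pi$ at $\omega=0^+$ to $\pi/2$ at infinity. Negative frequencies give the complex conjugate. The frequency integral of the first term is thus $z(\bm k)=N_+(\bm k)-2$, where $N_+$ counts the positive eigenvalues of $\mathcal G^{-1}(0,\bm k)$.

The integer $z$ is odd in $\bm k$ and vanishes at large $k$. By assumption (i) it changes only where $\det\mathcal G^{-1}(0,\bm k)=0$. Isolated nodes do not divide momentum space, so only nodal surfaces matter. The filled region $\mathcal V$ is the set $z>0$, counted with multiplicity $z$. Then
\begin{equation}
K_y=\frac12\int_{\bm k}k_y\,z(\bm k)=\int_{\bm k\in\mathcal V}k_y .
\end{equation}

\section{Low-Energy Formalism}
\label{appB}

By assumption (ii) the low-energy fields are $\vartheta$ and a one-component fermion $\gamma$, which we choose neutral by absorbing the condensate phase \cite{son}. Gauge invariance makes $\vartheta$ enter through $\tilde\mu=\mu-i\partial_\tau\vartheta$ and $\tilde{\bm A}=\bm A+\nabla\vartheta$ \cite{gww}. The Euclidean Lagrangian is
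\begin{equation}
\mathcal L=-\Pi_g(\tilde\mu,\tilde{\bm A})+\gamma^\dag\big[\partial_\tau+E_{\bm k_0-i\nabla}(\tilde\mu,\tilde{\bm A})\big]\gamma+\cdots,
\label{L}
\end{equation}
where the dots stand for all local terms with more derivatives or more fermion fields.

A term with unequal numbers of $\gamma$ and $\gamma^\dag$ would carry a nonzero multiple of $\bm k_0$ and is forbidden by translation invariance. The quasi-particle number is therefore conserved at low energy. In the empty band all closed fermion loops vanish, and $\delta$ can be removed from open lines by a shift of frequency. The couplings in Eq.~(\ref{L}), including $\Pi_g$ and the on-shell dispersion, thus have no singularity at $\delta=0$. We match them to their exact values in the gapped phase.

The exchange of one phonon gives
\begin{equation}
V(\omega,\bm q)=-\frac{(jq_y-i\omega\,\partial_\mu E_0)^2}{\Pi_{\mu\mu}\omega^2+\sum_i\rho_iq_i^2+2i\Pi_{\mu A}\omega q_y},
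\end{equation}
where the subscripts denote derivatives of $\Pi_g$. By the Cauchy-Schwarz inequality, $|V|\leq j^2/\rho_y+(\partial_\mu E_0)^2/\Pi_{\mu\mu}$. Small momentum transfers are therefore not enhanced. At $\omega=0$ we recover Eq.~(\ref{V}).

The quasi-particles have $\omega\sim\epsilon$ and $p\sim\epsilon^{1/2}$. Holding their free action and the stiffness term fixed gives
\begin{equation}
\gamma^\dag\gamma\sim\epsilon^{3/2},\quad\nabla\vartheta\sim\epsilon^{5/4},\quad\partial_\tau\vartheta\sim\epsilon^{7/4}.
\end{equation}
Consider a term with $F$ fermion bilinears, $r$ factors of $\nabla\vartheta$, $l$ factors of $\partial_\tau\vartheta$, and $d$ further gradients, a time derivative counting as two. Its weight is
\begin{equation}
\lambda=\tfrac32F+\tfrac54r+\tfrac74l+\tfrac12d-\tfrac52 ,
\end{equation}
and a diagram contributes $\epsilon^{5/2+\sum\lambda}$ to the singular pressure. Up to total derivatives and field redefinitions, the terms with $0<\lambda\leq1$ are the following.
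\begin{center}
\begin{tabular}{ccc}
\hline
$\lambda$ & terms & parity\\
\hline
$1/4$ & $\gamma^\dag\gamma\,\partial_y\vartheta$ & even\\
$1/2$ & $\gamma^\dag\nabla^3\gamma$,\ \ $\partial_\tau\vartheta\,\partial_y\vartheta$ & odd\\
$3/4$ & $\gamma^\dag\gamma\,\partial_\tau\vartheta$,\ \ $\gamma^\dag\nabla\gamma\,\nabla\vartheta$,\ \ $\gamma^\dag\gamma\,\nabla^2\vartheta$ & odd\\
$1$ & $\gamma^\dag\nabla^4\gamma$,\ \ $(\partial_\tau\vartheta)^2$,\ \ $(\nabla^2\vartheta)^2$ & even\\
\hline
\end{tabular}
\end{center}
Here $\nabla^d$ stands for any $d$ spatial derivatives. Parity refers to ${\bf r}\to-{\bf r}$, $\vartheta\to-\vartheta$, which is a symmetry of the leading action. Four-fermion terms with fewer than two gradients would have $\lambda=1/2$ or $1$, but they vanish because $\gamma^2=0$. The first nonzero one is the $p$-wave contact term, with $\lambda=3/2$.

Every diagram has an even number of $\vartheta$ legs, so $\sum\lambda$ is a multiple of $1/2$. It must also contain an even number of odd vertices. At $\sum\lambda=1/2$ this leaves only the exchange diagram, Eq.~(\ref{ex}). At $\sum\lambda=1$ the diagrams with a fermion loop contain four vertices of the first row, or two cubic dispersion terms, or one quartic dispersion term. These give $e_2$ and the anharmonic part of $e_0$. All others have $\sum\lambda\geq3/2$. The corrections to the uniform part of Eq.~(\ref{static}) are of order $a^3$, $a^2n_q$, and $a\epsilon n_q$. Since $a\sim n_q\sim\epsilon^{3/2}$, they are also $O(\epsilon^4)$.

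It remains to consider propagating phonons, whose frequency scales as $q$ rather than $q^2$. An added loop of this kind supplies $d\omega\,d^3q$, a bounded factor $V$, and two fermion propagators of order $1/q$. It therefore costs a factor $q^2$, and vertices with more phonon legs cost more. For $q\sim\epsilon^{1/2}$, such a loop on a single quasi-particle line is already contained in the exact dispersion, while a loop added to the exchange diagram gives $O(\epsilon^4)$. For $q\sim\epsilon$ the cost is $\epsilon^2$ relative to $P_0$. Free thermal phonons contribute $O(T^4)$. Up to logarithms, every omitted term is thus $O(\epsilon^4)$, as used in Sec.~\ref{eos}.

\begin{thebibliography}{99}
\bibitem{wang} P. Wang \emph{et al.}, Phys. Rev. Lett. \textbf{109}, 095301 (2012).
\bibitem{cheuk} L. W. Cheuk \emph{et al.}, Phys. Rev. Lett. \textbf{109}, 095302 (2012).
\bibitem{gong} M. Gong, S. Tewari, and C. Zhang, Phys. Rev. Lett. \textbf{107}, 195303 (2011).
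\bibitem{zheng13} Z. Zheng, M. Gong, X. Zou, C. Zhang, and G. Guo, Phys. Rev. A \textbf{87}, 031602 (2013).
\bibitem{dong} L. Dong, L. Jiang, and H. Pu, New J. Phys. \textbf{15}, 075014 (2013).
\bibitem{liu15} X.-J. Liu, H. Hu, and H. Pu, Chin. Phys. B \textbf{24}, 050502 (2015).
\bibitem{zheng14} Z. Zheng, H. Pu, X. Zou, and G. Guo, \emph{Thermodynamic properties of Rashba spin-orbit-coupled Fermi gas}, Phys. Rev. A \textbf{90}, 063623 (2014).
\bibitem{seo} K. Seo, C. Zhang, and S. Tewari, Phys. Rev. A \textbf{87}, 063618 (2013).
\bibitem{liang} C.-G. Liang, Y.-X. Huang, F.-H. Liu, Y. Zhang, G.-C. Guo, and M. Gong, arXiv:1809.02767.
\bibitem{wang26} X. Wang, G. Tang, L. He, and S.-H. Ji, arXiv:2610.35381.
\bibitem{anderson} B. M. Anderson, C.-T. Wu, R. Boyack, and K. Levin, arXiv:1507.02560.
\bibitem{okajima} Y. Okajima, K. Takemoto, S. Iwasaki, and Y. Ohashi, arXiv:2611.23121.
\bibitem{lifshitz} I. M. Lifshitz, Sov. Phys. JETP \textbf{11}, 1130 (1960).
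\bibitem{sss} S. Sachdev, T. Senthil, and R. Shankar, Phys. Rev. B \textbf{50}, 258 (1994).
\bibitem{son} D. T. Son and M. A. Stephanov, Phys. Rev. A \textbf{74}, 013614 (2006).
\bibitem{param} S. A. Parameswaran, S. A. Kivelson, R. Shankar, S. L. Sondhi, and B. Z. Spivak, Phys. Rev. Lett. \textbf{109}, 237004 (2012); arXiv:1202.3444.
\bibitem{shi} Z. D. Shi and P. A. Nosov, arXiv:2601.09924.
\bibitem{lw} J. M. Luttinger and J. C. Ward, Phys. Rev. \textbf{118}, 1417 (1960); J. M. Luttinger, Phys. Rev. \textbf{119}, 1153 (1960).
\bibitem{sy} S. Sachdev and K. Yang, Phys. Rev. B \textbf{73}, 174504 (2006).
\bibitem{he} L. He and X.-G. Huang, arXiv:1207.2810.
\bibitem{zhang16} Y.-C. Zhang, Z.-Q. Yu, T. K. Ng, S. Zhang, L. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{94}, 033635 (2016).
\bibitem{helical} \emph{Thermodynamic relations for the Cooper pair's momentum in helical superconductors}, arXiv:2410.07660.
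\bibitem{miyakawa} T. Miyakawa, T. Sogo, and H. Pu, Phys. Rev. A \textbf{77}, 061603 (2008).
\bibitem{liuyin} B. Liu and L. Yin, Phys. Rev. A \textbf{84}, 053603 (2011).
\bibitem{yang} F. Yang and F. Zhou, arXiv:2012.11143.
\bibitem{gww} M. Greiter, F. Wilczek, and E. Witten, Mod. Phys. Lett. B \textbf{3}, 903 (1989).
\end{thebibliography}
\end{document}
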